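\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mor}[1]{\xrightarrow{#1}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\K}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
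\newcommand{\D}{\mathbf{D}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fT}{\mathsf{T}}

\begin{document}

\title{Fourier-Mukai kernels are unique only for the point and the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be smooth complex projective varieties. We prove that every Fourier-Mukai functor $\Db(X)\to\Db(Y)$ has a unique kernel if and only if $X$ or $Y$ is a point or $\PP^1$. In all other cases the kernels of a single functor can vary in families of arbitrarily large dimension. For $X=Y$ the same criterion for uniqueness holds over every algebraically closed field, which solves a problem of Canonaco and Stellari. As an application, we construct an admissible subcategory whose projection functor has uncountably many kernels.
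\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field $\K$. An object $E\in\Db(X\times Y)$ defines an exact functor
\[
\Phi_E(-):=(p_Y)_*\big(E\otimes p_X^*(-)\big)\colon\Db(X)\to\Db(Y).
\]
An exact functor isomorphic to some $\Phi_E$ is called \emph{Fourier-Mukai}, and $E$ is a \emph{kernel} of it. Orlov proved that a fully faithful functor has exactly one kernel, up to isomorphism \cite[Theorem 2.2]{Or1}. This was later extended to functors which create no negative extensions between sheaves (see \cite[Theorem 1.1]{CS1}, and \cite{Ge} for further results on uniqueness). By To\"en's theorem \cite{To}, kernels correspond to quasi-functors between dg enhancements. Thus uniqueness of the kernel means that a quasi-functor can be recovered from the exact functor it induces.

Canonaco and Stellari showed that this can fail when $X=Y$ is an elliptic curve \cite[Theorem 1.1]{CS2}. They also proved that kernels are unique if $X$ or $Y$ is $\PP^1$, and that the cohomology sheaves of a kernel are always determined by the functor \cite[Proposition 2.4 and Theorem 1.2]{CS2}. Their isomorphism of functors is built one indecomposable sheaf at a time, using Atiyah's classification. No such classification is available in higher genus or in higher dimension, and the extension to all curves of positive genus was posed as \cite[Problem 4.4]{CS3}. As far as we know, the question has remained open even for $X=Y=\PP^2$.

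Our main result determines all pairs of complex varieties for which kernels are unique.

\begin{thmInt}\label{thmA}
Let $X$ and $Y$ be smooth projective varieties over $\CC$.
\begin{enumerate}
\item If $X$ or $Y$ is a point or $\PP^1$, then every Fourier-Mukai functor $\Db(X)\to\Db(Y)$ has a unique kernel, up to isomorphism.
\item Otherwise, for every $n>0$ there is an object of $\Db(\PP^n\times X\times Y)$ whose derived fibres $E_t$, for $t\in\PP^n$, all define isomorphic exact functors, while each isomorphism class in $\Db(X\times Y)$ contains $E_t$ for only finitely many $t$.
\end{enumerate}
\end{thmInt}

Part (1) is contained in \cite{CS2}, and the new statement is (2). Note that no relation between $X$ and $Y$ is assumed; for instance, they may be non-isogenous elliptic curves. When $X=Y$ we can work in any characteristic, and this solves \cite[Problem 4.4]{CS3}.

\begin{thmInt}\label{thmB}
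Let $X$ be a smooth projective variety over an algebraically closed field. If $X$ is neither a point nor $\PP^1$, then there exist $E_1,E_2\in\Db(X\times X)$ with $E_1\not\iso E_2$ and $\Phi_{E_1}\iso\Phi_{E_2}$.
\end{thmInt}

One might hope that uniqueness survives for functors which are close to being fully faithful. The basic example is the projection onto an admissible subcategory, for which Kuznetsov constructed a canonical kernel \cite{Ku}. Even this kernel is not determined by the functor.

\begin{thmInt}\label{thmC}
There exist a smooth complex projective variety $W$ and an admissible subcategory $i\colon\mathcal A\hookrightarrow\Db(W)$, generated by an exceptional sequence of six objects, such that the projection functor $ii^!\colon\Db(W)\to\Db(W)$ has uncountably many non-isomorphic kernels. More precisely, the identity functor of $\mathcal A$ has uncountably many non-isomorphic dg lifts.
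\end{thmInt}

The proof of Theorem \ref{thmA} has three steps. Call a morphism of kernels a \emph{ghost} if it induces the zero natural transformation. First, if the class of an extension of kernels is a composition of two ghosts, then the corresponding extension of functors splits (Lemma \ref{split}). Serre duality produces such classes from morphisms which do not factor through the cone of a map between sums of exterior products (Proposition \ref{duality}). Second, we find many such morphisms on the product of any two elliptic curves (Lemma \ref{nonelem}). Here we adapt the slope argument by which Olander treated the diagonal of a curve \cite{Ol}; the diagonal is replaced by a very general line bundle on a very general curve of bidegree $(2,2)$. Third, for every variety other than the point and $\PP^1$, we show that the identity kernel of some elliptic curve is a direct summand of a convolution passing through that variety (Proposition \ref{retract}). This carries the examples to all pairs. A retraction is used in a similar way in \cite[\S5]{CO}, to transport a functor which has no kernel.

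\subsection*{Conventions and content of the paper}

Varieties are connected. Functors are $\K$-linear, and the geometric ones are derived. Morphisms of exact functors are required to commute with shifts. We write $\D(X)$ for the unbounded derived category of quasi-coherent sheaves, whose compact objects form $\Db(X)$. Convolution of kernels is denoted by $*$, so that $\Phi_{Q*P}\iso\Phi_Q\circ\Phi_P$. In Sections \ref{sec:ghosts} and \ref{sec:thmB} the field $\K$ is any algebraically closed field, and elsewhere $\K=\CC$.

Sections \ref{sec:ghosts}, \ref{sec:elliptic} and \ref{sec:retracts} contain the three steps above. The theorems are proved in Sections \ref{sec:thmA}, \ref{sec:thmB} and \ref{sec:thmC}. Two geometric existence statements, Propositions \ref{vanishing} and \ref{cover}, are proved in Appendices \ref{app:vanishing} and \ref{app:cover}.

\section{Ghosts and elementary morphisms}\label{sec:ghosts}

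Let $X$ and $Y$ be smooth projective varieties. We need to allow kernels $N\in\D(X\times Y)$, which define exact functors $\Phi_N\colon\Db(X)\to\D(Y)$.

\begin{definition}
A morphism $\alpha$ of $\D(X\times Y)$ is a \emph{ghost} if $\Phi_\alpha(a)=0$ for every $a\in\Db(X)$. A \emph{double ghost} is a composition of two ghosts.
\end{definition}

Convolution on either side with a bounded coherent kernel preserves ghosts, hence also double ghosts.

\begin{lem}\label{split}
Let $P\mor{j}E\mor{p}Q\mor{\xi}P[1]$ be a distinguished triangle in $\Db(X\times Y)$. If $\xi$ is a double ghost, then $\Phi_E\iso\Phi_{P\oplus Q}$ as exact functors.
\end{lem}

\begin{proof}
Write $\xi=\beta\circ\alpha$ with ghosts $\alpha\colon Q\to N$ and $\beta\colon N\to P[1]$, and choose a distinguished triangle
\[
N[-1]\mor{j'}E'\mor{p'}Q\mor{\alpha}N.
\]
By (TR3) there is $m\colon E'\to E$ with $p\circ m=p'$ and $m\circ j'=j\circ\beta[-1]$. Let $a\in\Db(X)$. As $\beta$ is a ghost, $\Phi_m(a)\circ\Phi_{j'}(a)=0$, so that
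\[
\Phi_m(a)=s_a\circ\Phi_{p'}(a)
\]
for some $s_a\colon\Phi_Q(a)\to\Phi_E(a)$. As $\alpha$ is a ghost, $\Phi_{p'}(a)$ is an epimorphism. Hence $s_a$ is unique, is natural in $a$, commutes with shifts and satisfies $\Phi_p(a)\circ s_a=\id$: each of these assertions can be checked after composing with $\Phi_{p'}$. Therefore $(\Phi_j,s)\colon\Phi_P\oplus\Phi_Q\to\Phi_E$ is an isomorphism of exact functors.
\end{proof}

We denote by $\fS$ the Serre functor of the variety under consideration. Recall that Grothendieck duality gives a natural isomorphism
\begin{equation}\label{eq:serre}
\Hom(N,\fS K)\iso\Hom(K,N)^\vee
\end{equation}
for $K$ bounded coherent and $N$ arbitrary.

\begin{lem}\label{ghostcrit}
Let $\alpha\colon N\to N'$ be a morphism of $\D(X\times Y)$ which annihilates every morphism $a\boxtimes b\to N$ with $a\in\Db(X)$ and $b\in\Db(Y)$. If $N$ or $N'$ lies in $\Db(X\times Y)$, then $\alpha$ is a ghost.
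\end{lem}

\begin{proof}
Since $\Hom(a^\vee\boxtimes b,N)\iso\Hom(b,\Phi_N(a))$, the morphism $\Phi_\alpha(a)$ annihilates every morphism from an object of $\Db(Y)$. If its source lies in $\Db(Y)$, apply this to the identity. If its target $c$ lies in $\Db(Y)$, then $\Hom(\fS^{-1}c,\Phi_\alpha(a))=0$. By \eqref{eq:serre} we get $\Hom(\Phi_\alpha(a),c)=0$, and again $\Phi_\alpha(a)=0$.
\end{proof}

\begin{definition}
A morphism of $\Db(X\times Y)$ is \emph{elementary} if it factors through the cone of a morphism $B_1\to B_0$, where each $B_i$ is a finite direct sum of objects $a\boxtimes b$ with $a\in\Db(X)$ and $b\in\Db(Y)$.
\end{definition}

The elementary morphisms between two objects form a vector subspace. The next proof uses the usual tower of ghosts (see \cite{Ch}) and a compactness argument as in \cite[\S2.2]{BV}.

\begin{prop}\label{duality}
Let $K,K'\in\Db(X\times Y)$. If $\xi\in\Hom(K',\fS K)\iso\Hom(K,K')^\vee$ vanishes on all elementary morphisms $K\to K'$, then $\xi$ is a double ghost.
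\end{prop}

\begin{proof}
Set $N_0:=K'$. For $i=0,1$ choose a distinguished triangle
\[
B_i\to N_i\mor{\gamma_i}N_{i+1}\to B_i[1],
\]
where $B_i$ is the coproduct of the sources of all morphisms $a\boxtimes b\to N_i$, with $a$ and $b$ ranging over skeleta of $\Db(X)$ and $\Db(Y)$. By the octahedral axiom the fibre $T$ of $\gamma:=\gamma_1\circ\gamma_0$ sits in a distinguished triangle $B_0\to T\to B_1\to B_0[1]$.

We claim that every $\phi\colon K\to K'$ with $\gamma\circ\phi=0$ is elementary. Lift $\phi$ to $\psi\colon K\to T$. By compactness, $K\to B_1$ factors through a finite subsum $B_1'$, and $B_1'\to B_0[1]$ factors through a finite subsum $B_0'[1]$. We obtain a distinguished triangle $B_0'\to T'\to B_1'\to B_0'[1]$ mapping to the previous one. The composition $K\to B_1'\to B_0'[1]$ vanishes, because $B_0'$ is a direct summand of $B_0$. So $K\to B_1'$ lifts to $T'$. The difference between $\psi$ and $K\to T'\to T$ factors through $B_0$, hence through a finite subsum $B_0''$. Thus $\phi$ factors through $T'\oplus B_0''$, which proves the claim.

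It follows that the functional $\xi$ factors through $\Hom(K,K')\to\Hom(K,N_2)$. By \eqref{eq:serre} this means that $\xi=\delta\circ\gamma_1\circ\gamma_0$ for some $\delta\colon N_2\to\fS K$. Both $\gamma_0$ and $\delta\circ\gamma_1$ are ghosts by Lemma \ref{ghostcrit}.
\end{proof}

\section{Products of two elliptic curves}\label{sec:elliptic}

Let $Z_1$ and $Z_2$ be arbitrary complex elliptic curves, and let $A:=Z_1\times Z_2$. We denote by $\mu$ the slope of a vector bundle. Sheaves on a curve in $A$ are identified with their direct images, and $\Ext$ groups are taken on $A$. The following result is proved in Appendix \ref{app:vanishing}.

\begin{prop}\label{vanishing}
There exist a smooth connected curve $C\subset A$ of genus $5$ and a line bundle $L$ on $C$ such that, for all semistable bundles $a$ on $Z_1$ and $b$ on $Z_2$,
\begin{enumerate}
\item $\Hom(a\boxtimes b,L)=0$ if $\mu(a)+\mu(b)>0$;
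\item $\Ext^1(L,a\boxtimes b)=0$ if $\mu(a)+\mu(b)<0$.
\end{enumerate}
\end{prop}

Having genus $5$, the curve $C$ dominates both factors. We recall two facts about an elliptic curve $Z$ (see \cite{At} and \cite{HP}). Every object of $\Db(Z)$ is a direct sum of shifts of torsion sheaves and semistable bundles. Moreover, for every $\gamma\in\QQ$ there is a vector bundle $\mathcal U$ on $Z\times Z$ such that $\Phi_{\mathcal U}$ restricts to an equivalence from torsion sheaves to semistable bundles of slope $\gamma$.

\begin{lem}\label{constant}
One can choose a basis of the generic fibre of every semistable bundle on $Z$ in such a way that every morphism between semistable bundles of the same slope is given by a matrix with entries in $\CC$.
\end{lem}

\begin{proof}
Fix $\gamma$, and let $\mathcal U_\eta$ be the restriction of $\mathcal U$ to $Z\times\eta$, where $\eta$ is the generic point of $Z$. For a torsion sheaf $T$, the generic fibre of $\Phi_{\mathcal U}(T)$ is $H^0(Z\times\eta,T\otimes\mathcal U_\eta)$. Trivialize the stalk of $\mathcal U_\eta$ at $(z,\eta)$ for every closed point $z\in Z$. This identifies the generic fibre with $H^0(T)\otimes_\CC\CC(Z)$, naturally in $T$. It remains to choose a basis of each $H^0(T)$.
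\end{proof}

\begin{lem}\label{nonelem}
Let $K$ and $K'$ be vector bundles on $C$ which are iterated extensions of copies of $L$. Then every elementary morphism $\phi\colon K\to K'$ is zero.
\end{lem}

\begin{proof}
Suppose that $\phi$ factors as $K\to T\to K'$, where $B_1\mor{u}B_0\to T\to B_1[1]$ is distinguished and the $B_i$ are finite sums of exterior products. Let $v\colon K\to B_1[1]$ and $w\colon B_0\to K'$ be the induced morphisms. Decompose each $B_i$ into summands $(a\boxtimes b)[n]$, where each of $a$ and $b$ is a torsion sheaf or a semistable bundle.

Let $R$ be the local ring of $A$ at the generic point of $C$. It is a discrete valuation ring containing $\CC(Z_1)$ and $\CC(Z_2)$; let $F$ be its fraction field. Since $K'$ is torsion free on $C$, it suffices to prove that the localization $\phi_R$ vanishes.

Localization kills the summands in which $a$ or $b$ is torsion, and turns the others into shifts of free modules. Hence the localized triangle is a direct sum of shifts of cone triangles of maps between free $R$-modules. Let $u\colon V_1\to V_0$ be the unshifted one among these maps. The other summands of $T_R$ have free cohomology in degree $0$. They do not contribute to $\phi_R$, because $K_R$ is a torsion module. The morphism $v$ gives an element
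\[
\bar v\in\Ext^1_R(K_R,V_1)\iso\Hom_R(K_R,V_1\otimes F/R)
\]
annihilated by $u$. Up to sign, the map $K_R\to\coker u$ induced by $K\to T$ is the composition of $\bar v$ with the connecting homomorphism $\ker(u\otimes F/R)\to\coker u$. In other words, if $x\in K_R$ and $y\in V_1\otimes F$ is any lift of $\bar v(x)$, then
\begin{equation}\label{eq:bracket}
u(y)\in V_0\qquad\text{and}\qquad\phi_R(x)=\pm w(u(y)).
\end{equation}

Write $V_i=\bigoplus_{\nu\in\QQ}V_i^\nu$, where the summand coming from $a\boxtimes b$ has weight $\nu=\mu(a)+\mu(b)$. A nonzero morphism $a\boxtimes b\to a'\boxtimes b'$ forces $\mu(a)\le\mu(a')$ and $\mu(b)\le\mu(b')$. So $u$ does not decrease weights, and its component $u^0\colon V_1^0\to V_0^0$ involves only morphisms between bundles of equal slopes. By Lemma \ref{constant}, $u^0$ is given in suitable bases by a matrix with entries in $\CC$. In particular, its image is a direct summand of $V_0^0$.

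By Proposition \ref{vanishing}(2), $\bar v$ has no components of negative weight, so we can choose $y$ without such components. Let $y^0$ be its component of weight $0$. Then $u^0(y^0)$ is the component of weight $0$ of $u(y)$, and so it lies in $V_0^0$. As the image of $u^0$ is a direct summand, $u^0(y^0)=u^0(z)$ for some $z\in V_1^0$. After replacing the lift $y$ with $y-z$, all components of $u(y)$ have positive weight. These are annihilated by $w$, by Proposition \ref{vanishing}(1). Now \eqref{eq:bracket} gives $\phi_R(x)=0$.
\end{proof}

\begin{prop}\label{family}
The category $\Db(A)$ contains a nonzero double ghost. Moreover, for every $n>0$ there is an object of $\Db(\PP^n\times A)$ whose derived fibres $M_t$ are pairwise non-isomorphic and define isomorphic exact functors $\Db(Z_1)\to\Db(Z_2)$.
\end{prop}

\begin{proof}
Choose linearly independent $h_0,h_1\in H^1(C,\so_C)$. Let $j_0,j_1\colon\CC^n\to\CC^{n+1}$ be the inclusions of the first and of the last $n$ coordinates, and let
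\[
0\to\so_C^{n+1}\to V\to\so_C^n\to0
\]
be the extension with class $h_0j_0+h_1j_1$. Its connecting homomorphism is injective, so $H^0(V)=\CC^{n+1}$. An endomorphism of $V$ therefore preserves the extension, and induces endomorphisms of $\CC^n$ and $\CC^{n+1}$ compatible with $j_0$ and $j_1$. Such a pair acts on the exact sequence
\[
0\to\so_{\PP^1}(-1)^n\mor{x_0j_0+x_1j_1}\so_{\PP^1}^{n+1}\to\so_{\PP^1}(n)\to0,
\]
so it acts on $\CC^{n+1}=H^0(\so_{\PP^1}(n))$ by a scalar. Thus $\End(V)$ acts on $H^0(V)$ by scalars.

Set $K:=L$ and $K':=L\otimes V$. By Lemma \ref{nonelem} and Proposition \ref{duality}, every element of
\[
\Hom(K',K[2])\iso H^0(V)^\vee\iso\CC^{n+1}
\]
is a double ghost. Let $\PP^n$ be the space of lines in this vector space, and take the fibre of the tautological morphism $\so(-1)\boxtimes K'\to\so\boxtimes K[2]$ on $\PP^n\times A$. Over $t=[\xi]$ we get a distinguished triangle
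\[
K[1]\to M_t\to K'\mor{\xi}K[2],
\]
and $\Phi_{M_t}\iso\Phi_{K[1]\oplus K'}$ by Lemma \ref{split}. This is the truncation triangle of $M_t$. Hence an isomorphism $M_{[\xi]}\iso M_{[\xi']}$ induces automorphisms of $K$ and $K'$ which carry $\xi$ to $\xi'$. These act on $H^0(V)^\vee$ by scalars, so $[\xi]=[\xi']$.
\end{proof}

\section{Elliptic retracts}\label{sec:retracts}

\begin{definition}
A smooth projective variety $Z$ is a \emph{retract} of a smooth projective variety $X$ if there exist $P\in\Db(Z\times X)$ and $Q\in\Db(X\times Z)$ such that $\so_\Delta\in\Db(Z\times Z)$ is a direct summand of $Q*P$.
\end{definition}

This relation is transitive. The aim of this section is the following result.

\begin{prop}\label{retract}
Let $X$ be a smooth complex projective variety which is neither a point nor $\PP^1$. Then some elliptic curve is a retract of $X$.
\end{prop}

There is nothing to prove if $X$ is itself an elliptic curve. We treat the two remaining cases separately.

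\subsection{Curves of genus at least two}

Let $X$ be such a curve. A section $q\in H^0(\omega_X^4)$ with simple zeros defines a smooth connected curve $C_q$ in the total space of $\omega_X$, with equation $\lambda^4=q$. The projection $\pi\colon C_q\to X$ is a cyclic cover of degree $4$. We regard the tautological section $\lambda\in H^0(\pi^*\omega_X)$ also as a holomorphic $1$-form on $C_q$. The next statement is proved in Appendix \ref{app:cover}.

\begin{prop}\label{cover}
Let $Z:=\CC/\ZZ[i]$. There exist $q$ as above and a finite morphism $f\colon C_q\to Z$ such that the trace $\Tr_f(\lambda)\in H^0(\omega_Z)$ is nonzero.
\end{prop}

Write $C:=C_q$, and set $P:=(f,\pi)_*\so_C$ and $Q:=(\pi,f)_*\omega_C$. By flat base change,
\[
Q*P\iso(f\times f)_*\big(\so_{C\times_XC}\otimes p_2^*\omega_C\big).
\]
As a divisor in $C\times C$, the fibre product is $\Delta+\Delta'$, where $\Delta'$ is the sum of the graphs of the three nontrivial covering transformations. The restriction of $\Delta'$ to $\Delta$ is the ramification divisor of $\pi$. Tensoring the natural maps $\so_\Delta(-\Delta')\to\so_{\Delta+\Delta'}\to\so_\Delta$ with $p_2^*\omega_C$, we therefore get morphisms
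\[
\Delta_*\so_C\mor{\lambda}\Delta_*\pi^*\omega_X\to\so_{C\times_XC}\otimes p_2^*\omega_C\to\Delta_*\omega_C
\]
whose composition is the $1$-form $\lambda$. Apply $(f\times f)_*$, and compose with the unit $\so_Z\to f_*\so_C$ and the trace $f_*\omega_C\to\omega_Z$. This gives
\[
\Delta_*\so_Z\to Q*P\to\Delta_*\omega_Z
\]
with composition $\Tr_f(\lambda)$. A nonzero $1$-form on $Z$ vanishes nowhere, so the composition is an isomorphism. Hence $Z$ is a retract of $X$.

\subsection{Varieties of dimension at least two}

Let $d:=\dim X\ge2$. There is a finite surjective, hence flat, morphism $\pi\colon X\to\PP^d$. The trace splits $\so\to\pi_*\so_X$, so the kernels of $\pi^*$ and $\pi_*$ make $\PP^d$ a retract of $X$. We may thus assume $X=\PP^d$.

Let $H\subset\PP^d$ be the hyperplane at infinity, and let $x,y$ be the first two affine coordinates. In the corresponding coordinate plane consider the smooth projective sextic $C$ with affine equation $x^6+y^6=1$. Let $Z$ be the elliptic curve $v^2=u^3-4$, let $\vartheta:=du/2v$, and let $\partial$ be the vector field dual to $\vartheta$. The formulas
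\[
u=(xy)^{-2},\qquad v=(x^6-y^6)(xy)^{-3}
\]
define a finite morphism $f\colon C\to Z$. Using $dy=-x^5y^{-5}dx$ on $C$, one finds
\begin{equation}\label{eq:fermat}
f^*\vartheta=\frac{dx}{y^5}=-(x\,dy-y\,dx)|_C,
\end{equation}
and this form has divisor $3H|_C$.

Embed $C$ in $Z\times\PP^d$ as the graph of $f$. Let $\mathcal N$ be its normal bundle and $\bar\partial\in H^0(\mathcal N)$ the image of $\partial$. The rational form $\vartheta+x\,dy-y\,dx$ on $Z\times\PP^d$ has only a double pole along $Z\times H$, and it annihilates the tangent bundle of $C$ by \eqref{eq:fermat}. So it defines a map $\mathcal N\to\so_C(2H)$ sending $\bar\partial$ to $1$. Multiplying by $f^*\vartheta$, we obtain a map $\mathcal N\to\omega_C$ sending $\bar\partial$ to $f^*\vartheta$. If $0\ne h\in H^1(\so_Z)$, then $f^*(h\cup\vartheta)\ne0$ in $H^1(\omega_C)$, whence
\begin{equation}\label{eq:obstruction}
f^*h\cup\bar\partial\ne0\quad\text{in }H^1(C,\mathcal N).
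\end{equation}

Set $P:=\so_C\in\Db(Z\times\PP^d)$, and consider two classes $s,t\in\Ext^1_{Z\times Z}(\so_\Delta,\so_\Delta)$. The class $s$ is that of the first infinitesimal neighbourhood of $\Delta$, whose conormal bundle is trivialized by $\vartheta$. The class $t$ is multiplication by $p_1^*h$. Then $P*s\in\Ext^1(P,P)$ is the class of the first order translation of $C$ along $\partial$, so its image in $H^0(\mathcal{E}xt^1(P,P))=H^0(\mathcal N)$ is $\pm\bar\partial$. The class $P*t$ is multiplication by the pullback of $h$. Since $C$ is a curve, the local-to-global spectral sequence gives an inclusion $H^1(\mathcal N)\subseteq\Ext^2(P,P)$, under which the product of these two classes is $\pm f^*h\cup\bar\partial$. By \eqref{eq:obstruction}, the morphism $\tau:=t[1]\circ s\colon\so_\Delta\to\so_\Delta[2]$ satisfies $P*\tau\ne0$.

Let $Q$ be the standard kernel of the right adjoint of $\Phi_P$. The functor $P*-$ on $\Db(Z\times Z)$ has right adjoint $Q*-$; let $\eta\colon\so_\Delta\to Q*P$ be the unit. By adjunction $\eta[2]\circ\tau\ne0$. By Serre duality on the abelian surface $Z\times Z$, there is $\rho\colon Q*P\to\so_\Delta$ with $(\rho\circ\eta)[2]\circ\tau\ne0$. Then $\rho\circ\eta\in\End(\so_\Delta)=\CC$ is invertible, so $Z$ is a retract of $\PP^d$. This completes the proof of Proposition \ref{retract}.

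\section{Proof of Theorem \ref{thmA}}\label{sec:thmA}

Part (1) is \cite[Remark 2.2 and Proposition 2.4]{CS2}. For (2), Proposition \ref{retract} provides elliptic curves $Z_1$ and $Z_2$ which are retracts of $X$ and $Y$, by means of kernels $(P_1,Q_1)$ and $(P_2,Q_2)$. Consider the functors
\begin{align*}
\fF&\colon\Db(Z_1\times Z_2)\to\Db(X\times Y), & M&\mapsto P_2*M*Q_1,\\
\fG&\colon\Db(X\times Y)\to\Db(Z_1\times Z_2), & E&\mapsto Q_2*E*P_1.
\end{align*}
By construction, the identity functor is a direct summand of $\fG\circ\fF$.

Let $M_t$ be as in Proposition \ref{family}, and set $E_t:=\fF(M_t)$. By base change, these are the derived fibres of an object of $\Db(\PP^n\times X\times Y)$. The exact functors $\Phi_{E_t}\iso\Phi_{P_2}\circ\Phi_{M_t}\circ\Phi_{Q_1}$ are all isomorphic. If $E_t\iso E$, then $M_t$ is a direct summand of $\fG(E)$. Since $\Db(Z_1\times Z_2)$ is a Krull-Schmidt category, $\fG(E)$ has only finitely many direct summands up to isomorphism. The $M_t$ being pairwise non-isomorphic, there are only finitely many such $t$. \qed

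\begin{remark}\label{nonzero}
The functor $\fF$ is faithful and preserves double ghosts. Hence, under the hypothesis of Theorem \ref{thmA}(2), $\Db(X\times Y)$ contains a nonzero double ghost.
\end{remark}

\begin{remark}
The proof uses characteristic zero and a very general choice of parameters. We do not know if Theorem \ref{thmA} holds over every algebraically closed field.
\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{sec:thmB}

We first check that the identity of $\so_\Delta$ is not elementary. Otherwise $\so_\Delta\in\langle G\boxtimes G'\rangle_2$ for some $G,G'\in\Db(X)$. Here $\langle E\rangle_2$ consists of the direct summands of cones of morphisms between finite sums of shifts of summands of $E$. For a curve of positive genus this is excluded by \cite[Theorem 1]{Ol}, which says that the diagonal dimension of such a curve is $2$. In general it implies $\Db(X)=\langle G'\rangle_2$, so that $\Db(X)$ has Rouquier dimension at most $1$. If $\dim X\ge2$, this contradicts the fact that the Rouquier dimension is at least $\dim X$ (see \cite[\S7]{Ro}).

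As $\End(\so_\Delta)=\K$, Proposition \ref{duality} shows that a nonzero morphism $\xi\colon\so_\Delta\to\fS\so_\Delta$ is a double ghost. Let $E_1$ be its fibre and $E_2:=\fS\so_\Delta[-1]\oplus\so_\Delta$. Then $\Phi_{E_1}\iso\Phi_{E_2}$ by Lemma \ref{split}. Since $\xi\ne0$, the identity of $\so_\Delta$ does not lift to $E_1$. Hence $\dim\Hom(\so_\Delta,E_1)<\dim\Hom(\so_\Delta,E_2)$, and $E_1\not\iso E_2$. \qed

\section{Proof of Theorem \ref{thmC}}\label{sec:thmC}

Let $\Lambda:=\End_{\PP^2}(\so\oplus\so(1)\oplus\so(2))$. Tilting identifies $\D(\PP^2)$ with the derived category $\D(\Lambda)$ of right modules, $\D(\PP^2\times\PP^2)$ with the derived category of $\Lambda$-bimodules, and $\Phi_N$ with the derived functor of $-\otimes_\Lambda N$. By Remark \ref{nonzero} there are morphisms of h-projective complexes of bimodules
\[
Q\mor{\alpha}N\mor{\beta}P
\]
with the following properties: $P$ and $Q$ are finite dimensional, $\xi:=\beta\circ\alpha$ is nonzero in the derived category, and $U\otimes_\Lambda\alpha$ and $U\otimes_\Lambda\beta$ vanish in $\D(\Lambda)$ for every perfect $U$.

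Set $M:=Q\oplus P$ and consider the finite dimensional dg algebra
\[
\Gamma:=\begin{pmatrix}\Lambda&M\\0&\Lambda\end{pmatrix}.
\]
The category $\Perf(\Gamma)$ has a semiorthogonal decomposition into two copies of $\Db(\PP^2)$, hence a full exceptional sequence of six objects. A right dg $\Gamma$-module is a quadruple $x=(U,V,\phi_Q,\phi_P)$, where $U$ and $V$ are complexes of $\Lambda$-modules and $\phi_Q\colon U\otimes_\Lambda Q\to V$, $\phi_P\colon U\otimes_\Lambda P\to V$ are morphisms of complexes. We will write $\alpha$, $\beta$, $\xi$ also for their tensor products with $U$.

For $t\in\CC$, the automorphism $g_t:=\id+t\xi$ of $M$ extends to an automorphism of $\Gamma$ which is the identity on the diagonal. Restriction along it is the dg autoequivalence
\[
\fT_t(U,V,\phi_Q,\phi_P):=(U,V,\phi_Q+t\phi_P\circ\xi,\phi_P).
\]

\begin{lem}\label{trivial}
The exact functor induced by $\fT_t$ on $\Perf(\Gamma)$ is isomorphic to the identity.
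\end{lem}

\begin{proof}
Define a dg functor by
\[
\fH(x):=\Big(U,\ V\oplus(U\otimes_\Lambda N),\ \bigl(\begin{smallmatrix}\phi_Q\\ \alpha\end{smallmatrix}\bigr),\ \bigl(\begin{smallmatrix}\phi_P\\0\end{smallmatrix}\bigr)\Big).
\]
It preserves quasi-isomorphisms. There are natural transformations $p\colon\fH\to\id$ and $q\colon\fH\to\fT_t$, given by the identity on the first component and, respectively, by $(\id,0)$ and $(\id,t\phi_P\circ\beta)$ on the second.

Assume that $U$ is perfect. The exact sequence
\[
0\to(0,U\otimes_\Lambda N)\to\fH(x)\mor{p_x}x\to0
\]
is obtained from $0\to(0,U\otimes_\Lambda M)\to(U,U\otimes_\Lambda M)\to(U,0)\to0$, whose middle term has the tautological structure maps, by pullback along $x\to(U,0)$ and pushout along
\[
U\otimes_\Lambda M\to U\otimes_\Lambda Q\mor{\alpha}U\otimes_\Lambda N.
\]
The last map vanishes in $\D(\Lambda)$, so $p_x$ is a split epimorphism in $\D(\Gamma)$. The restriction of $q_x$ to $(0,U\otimes_\Lambda N)$ factors through $(0,\beta)$, hence it vanishes in $\D(\Gamma)$. So there is a unique $\theta_x\colon x\to\fT_t(x)$ in $\D(\Gamma)$ with $\theta_x\circ p_x=q_x$. As in Lemma \ref{split}, $\theta$ is a morphism of exact functors.

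If $U=0$ or $V=0$, then $\fT_t(x)=x$ and $p_x=q_x$, so $\theta_x=\id$. Every $x$ is an extension of $(U,0)$ by $(0,V)$, and therefore $\theta_x$ is always an isomorphism.
\end{proof}

\begin{lem}\label{distinct}
The quasi-functors $\fT_t$, for $t\in\CC$, are pairwise non-isomorphic.
\end{lem}

\begin{proof}
The functor $\fT_t$ is given by the bimodule $\Gamma_t$, which is $\Gamma$ with the right action twisted by $g_t$. Suppose that $\Gamma_s\iso\Gamma_t$ in the derived category of $\Gamma$-bimodules. Taking the three nonzero matrix entries, we obtain automorphisms $a$, $a'$ of $\Lambda$ and $m$ of $M$ in the derived category of $\Lambda$-bimodules. Compatibility with the right and the left action of $M\subset\Gamma$ gives
\[
m\circ g_s=g_t\circ(a\otimes\id_M),\qquad m=\id_M\otimes a'.
\]
The centre of $\Lambda$ is $\CC$, so $a$ and $a'$ are scalars. Hence $g_s$ and $g_t$ are proportional in the derived category. Their diagonal entries are identities, so they are equal. Thus $(s-t)\xi=0$, and $s=t$.
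\end{proof}

By \cite[Theorem 5.8]{Or2}, a proper pretriangulated dg category with a full exceptional sequence is quasi-equivalent to a full subcategory of the dg category of perfect complexes on a smooth projective variety. So there is a fully faithful quasi-functor $i\colon\Perf(\Gamma)\to\Perf(W)$ for some such variety $W$. Its image $\mathcal A$ is admissible, being generated by an exceptional sequence. Hence $i$ has a right adjoint quasi-functor $i^!$, and $i^!i\iso\id$.

By Lemma \ref{distinct} the quasi-functors $i\fT_ti^!$ are pairwise non-isomorphic, and by Lemma \ref{trivial} they all induce the exact functor $ii^!$. Isomorphism classes of quasi-endofunctors of $\Perf(W)$ are in bijection with isomorphism classes in $\Db(W\times W)$, in such a way that the quasi-functor corresponding to $E$ induces $\Phi_E$ (see \cite[Theorem 8.15]{To} and \cite[Theorem 1.1]{LS}). This proves the theorem. \qed

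\appendix

\section{Proof of Proposition \ref{vanishing}}\label{app:vanishing}

Let $\Theta:=\{0\}\times Z_2+Z_1\times\{0\}$. The linear system $|2\Theta|$ is ample and base point free. Its smooth members are connected curves of genus $5$, of degree $2$ over each factor. Let $\mathcal M$ be the relative Picard scheme parametrizing pairs $(C,L)$, where $C\in|2\Theta|$ is smooth and $L\in\Pic^4(C)$; note that $\chi(L)=0$. It is an irreducible variety.

For $\gamma\in\QQ$, we say that a coherent sheaf $E$ on $A$ has property $(*_\gamma)$ if there are stable bundles $a$ on $Z_1$ and $b$ on $Z_2$ with
\[
\mu(a)=\gamma,\qquad\mu(b)=-\gamma,\qquad\Ext^*(a\boxtimes b,E)=0.
\]
We produce such sheaves by letting autoequivalences act birationally on $\mathcal M$. This method goes back to Mukai; see \cite{YY} for a systematic treatment.

\begin{lem}\label{allslopes}
There exists $(C,L)\in\mathcal M$ such that $L$ has property $(*_\gamma)$ for every $\gamma\in\QQ$.
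\end{lem}

\begin{proof}
A universal line bundle exists \'etale locally on $\mathcal M$. By semicontinuity, the locus $U_\gamma\subseteq\mathcal M$ where $(*_\gamma)$ holds is open. As $\CC$ is uncountable, it suffices to show that each $U_\gamma$ is nonempty.

The set $U_0$ contains every pair with $H^0(L)=0$, so it is nonempty. The line bundle $\so_{Z_1}(0)\boxtimes\so_{Z_2}(0)^{-1}$, where $0$ denotes the origin, has degree zero on $C$. Tensoring with it and with its inverse, we see that $U_\gamma\ne\emptyset$ implies $U_{\gamma\pm1}\ne\emptyset$. By the Euclidean algorithm, it remains to prove that $U_\gamma\ne\emptyset$ implies $U_{-1/\gamma}\ne\emptyset$ when $\gamma\ne0$.

Let $\mathcal F_i$ be the autoequivalence of $\Db(Z_i)$ defined by the Poincar\'e bundle. It sends the skyscraper sheaf $\so_0$ to $\so$, and $\so$ to $\so_0[-1]$. It sends a stable bundle of slope $\gamma\ne0$ to a shift of a stable bundle of slope $-1/\gamma$. Let $\mathcal F:=\mathcal F_1\boxtimes\mathcal F_2$, which is Mukai's transform for $A\iso\Pic^0(A)$.

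Choose $C$ such that $U_\gamma$ meets $\Pic^4(C)$, and let $L\in\Pic^4(C)$ be general, so that $(C,L)\in U_\gamma$. Consider
\[
j\colon A\iso\Pic^0(A)\to\Pic^4(C),\qquad\ell\mapsto L\otimes\ell|_C.
\]
The singular locus of the theta divisor has codimension at least $3$ in $\Pic^4(C)$, by Martens' theorem \cite[Chapter IV]{ACGH}. By Kleiman's theorem on general translates \cite{Kl}, $j$ avoids this locus, and the scheme-theoretic preimage $D$ of the theta divisor is empty or a smooth curve. The complex $\mathcal F(L)$ is represented by a map of vector bundles of equal rank, in degrees $0$ and $1$, whose determinant defines $D$. Since $D$ is smooth, this map has corank at most one everywhere. Hence $L':=\mathcal F(L)[1]$ is a line bundle on $D$.

We have $\mathrm{ch}(L)=2\,\mathrm{ch}(\so_0\boxtimes\so)+2\,\mathrm{ch}(\so\boxtimes\so_0)$ in cohomology, and therefore $\mathrm{ch}(L')=\mathrm{ch}(L)$. So $\chi(L')=0$ and $D$ is algebraically equivalent to $2\Theta$. As $\Theta$ is ample, a translate of $(D,L')$ belongs to $\mathcal M$. Finally, $L'$ has property $(*_{-1/\gamma})$ because $\mathcal F$ is an equivalence, and this property is invariant under translations.
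\end{proof}

\begin{lem}\label{generation}
Let $a$ be a stable bundle and $a'$ a semistable bundle on an elliptic curve $Z$, with $\mu(a)<\mu(a')$. If $I\subseteq\Pic^0(Z)$ is infinite, then $a'$ is the sum of the images of the morphisms $a\otimes\ell\to a'$ with $\ell\in I$.
\end{lem}

\begin{proof}
Write this sum as $a^+\oplus a^-$, where $a^+$ collects the indecomposable summands of slope greater than $\mu(a)$. If $\Hom(a\otimes\ell,a^-)\ne0$, then $a\otimes\ell$ is a Jordan-H\"older factor of a semistable summand of $a^-$. Comparing determinants, we see that this happens for only finitely many $\ell$. For any other $\ell\in I$ we have $\Hom(a\otimes\ell,a^+)=\Hom(a\otimes\ell,a')\ne0$, and Riemann-Roch gives
\[
\rk(a^+)\big(\mu(a^+)-\mu(a)\big)=\rk(a')\big(\mu(a')-\mu(a)\big).
\]
Since $\rk(a^+)\le\rk(a')$ and $\mu(a^+)\le\mu(a')$, both inequalities are equalities. Hence $a^+=a'$.
\end{proof}

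\begin{lem}\label{positive}
Let $E$ be a coherent sheaf on $A$ with property $(*_\gamma)$ for every $\gamma\in\QQ$. Then $\Hom(a'\boxtimes b',E)=0$ for all semistable bundles $a'$ and $b'$ with $\mu(a')+\mu(b')>0$.
\end{lem}

\begin{proof}
Choose $\gamma\in\QQ$ with $-\mu(b')<\gamma<\mu(a')$, and let $a$ and $b$ be as in $(*_\gamma)$. The pairs $(\ell_1,\ell_2)$ such that $\Ext^*((a\otimes\ell_1)\boxtimes(b\otimes\ell_2),E)=0$ form a nonempty open subset $\Omega$ of $\Pic^0(Z_1)\times\Pic^0(Z_2)$. It contains a product $I_1\times I_2$ of infinite sets: take $I_1$ countable in the first projection of $\Omega$, and let $I_2$ be the intersection of the fibres of $\Omega$ over $I_1$. By Lemma \ref{generation}, $a'\boxtimes b'$ is a quotient of a direct sum of bundles $(a\otimes\ell_1)\boxtimes(b\otimes\ell_2)$ with $\ell_i\in I_i$. None of these has a nonzero morphism to $E$.
\end{proof}

Now let $(C,L)$ be as in Lemma \ref{allslopes}. Part (1) of Proposition \ref{vanishing} follows from Lemma \ref{positive}. For part (2), set $L^D:=\mathcal{E}xt^1(L,\so_A)$. For every vector bundle $B$ on $A$ we have
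\[
\Ext^i(B^\vee,L^D)\iso\Ext^{i+1}(L,B)\iso\Ext^{1-i}(B,L)^\vee.
\]
So property $(*_\gamma)$ for $L$ implies property $(*_{-\gamma})$ for $L^D$, and Lemma \ref{positive} applies to $L^D$. If $\mu(a)+\mu(b)<0$, we conclude that $\Ext^1(L,a\boxtimes b)\iso\Hom(a^\vee\boxtimes b^\vee,L^D)=0$. \qed

\section{Proof of Proposition \ref{cover}}\label{app:cover}

We use Green's infinitesimal argument for the density of Hodge loci (see \cite[\S5.3]{Vo}, and \cite{CP} for its application to non-simple Jacobians).

Let $g\ge2$ be the genus of $X$. Fix $q\in H^0(\omega_X^4)$ with reduced divisor $D$, which consists of $8g-8$ points. Let $\iota$ be the automorphism of $C_q$ with $\iota^*\lambda=i\lambda$. A local computation at the ramification points shows that the eigenspaces of $\iota^*$ on $H^0(\omega_{C_q})$ with eigenvalues $i$ and $-i$ are, respectively,
\[
\{a/\lambda^3\mid a\in H^0(\omega_X^4)\}\qquad\text{and}\qquad\{c/\lambda\mid c\in H^0(\omega_X^2)\}.
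\]
Let $H_q=H_q^{1,0}\oplus H_q^{0,1}$ be the $i$-eigenspace of $H^1(C_q,\CC)$. Then $H^{1,0}_q$ is the first of the two spaces above, and it contains $\lambda$. The space $H_q^{0,1}$ is Serre dual to the second.

For $q'$ in a small ball around $q$, parallel transport identifies $H_{q'}$ with $H_q$. We obtain a holomorphic map
\[
\Pi\colon\{(q',\alpha)\mid\alpha\in H^{1,0}_{q'}\}\to H_q.
\]
Let $\kappa\colon H^0(\omega_X^4)\to H^1(T_{C_q})$ be the Kodaira-Spencer map. By Griffiths' description of the derivative of the period map, $\Pi$ is a submersion at $(q,\alpha)$ if and only if the map
\begin{equation}\label{eq:green}
H^0(\omega_X^4)\to H_q^{0,1},\qquad b\mapsto\kappa(b)\cdot\alpha
\end{equation}
is surjective.

\begin{lem}\label{submersion}
The map \eqref{eq:green} is surjective for some $\alpha\in H_q^{1,0}$.
\end{lem}

\begin{proof}
Let $D'\subset D$ consist of $2g-1$ points. The line bundle $\omega_X^4(-D')$ has degree $6g-7\ge2g$, so it is base point free. Hence there is $a\in H^0(\omega_X^4)$ which vanishes on $D'$ and at no other point of $D$. Set $\alpha:=a/\lambda^3$. We must show that $c=0$ whenever $c/\lambda$ is orthogonal to the image of \eqref{eq:green}.

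When $q$ moves in the direction $b$, each $p\in D$ moves with a velocity $v_p\in T_pX$. Under the identification $\bigoplus_{p\in D}T_pX=H^0(\so(D)|_D)$, the vector $(v_p)$ is, up to sign, the image of $b/q\in H^0(\so(D))$. Away from $D$, the family of covers is trivialized by the projection to $X$. Near $p$ it is trivialized by a fourth root of a coordinate centred at the moving branch point. The two trivializations differ by the lift of a local vector field $\tilde v_p$ on $X$ with value $v_p$ at $p$, and these vector fields form a cocycle representing $\kappa(b)$. Since the product of $\alpha$ and $c/\lambda$ is the pullback of the quadratic differential $ac/q$, the pairing of $\kappa(b)\cdot\alpha$ with $c/\lambda$ is a fixed nonzero multiple of
\[
\sum_{p\in D}\Res_p\Big(\tilde v_p\cdot\frac{ac}{q}\Big)=\sum_{p\in D}\langle v_p,r_p\rangle.
\]
Here $r=(r_p)\in H^0(\omega_X^2(D)|_D)=H^0(\omega_X|_D)$ is the polar part of $ac/q$. Note that $r_p=0$ if and only if $ac$ vanishes at $p$.

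As $b$ varies, $(v_p)$ ranges over the kernel of $H^0(\so(D)|_D)\to H^1(\so_X)$. By Serre duality, the annihilator of this kernel is the image of $H^0(\omega_X)\to H^0(\omega_X|_D)$. So, if the sum vanishes for every $b$, then $r$ is the restriction of a holomorphic $1$-form. This form vanishes at the $2g-1$ points of $D'$, hence it is zero. Then $c$ vanishes at the $6g-7$ points of $D\setminus D'$. As $6g-7>4g-4$, we get $c=0$.
\end{proof}

The surjectivity of \eqref{eq:green} and the condition $\int_{C_q}\lambda\wedge\bar\alpha\ne0$ define Zariski open subsets of $H_q^{1,0}$. The first is nonempty by Lemma \ref{submersion}, and the second contains $\lambda$. Choose $\alpha$ in both. Then $\Pi$ is open near $(q,\alpha)$. The space $H_q$ is defined over $\QQ(i)$, so the classes with periods in $\QQ(i)$ are dense in it. Therefore there is $(q',\alpha')$ close to $(q,\alpha)$ such that $\alpha'$ has periods in $\QQ(i)$ and $\int_{C_{q'}}\lambda\wedge\overline{\alpha'}\ne0$.

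After multiplying $\alpha'$ by a positive integer, its periods lie in $\ZZ[i]$. Integration then defines a finite morphism $f\colon C_{q'}\to Z=\CC/\ZZ[i]$ with $f^*dz=\alpha'$. Since
\[
\int_Z\Tr_f(\lambda)\wedge d\bar z=\int_{C_{q'}}\lambda\wedge\overline{\alpha'}\ne0,
\]
we have $\Tr_f(\lambda)\ne0$. \qed

\end{document}
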